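# A short proof of the Grossi–Orlandi–Raman–Rao trade-off for fully indexable dictionaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grossi, Orlandi, Raman and Rao showed that a bit string of length $m$ with $n$ ones can be stored in $\lceil\log\binom mn\rceil+O(n^{1+\delta}+n(m/n^s)^\varepsilon)$ bits so that rank and select, for both zeros and ones, take $O(s/\delta+1/\varepsilon)$ time. We give a one-page proof that assumes no earlier result. The data structure is a sorted array and two pruned tries. Compressing the array in the classical way, which we also prove, makes all hidden constants independent of $s$, $\delta$ and $\varepsilon$.

## 1. Introduction

Let $S[1..m]$ be a bit string with ones at positions $x_1<\dots<x_n$. A *fully indexable dictionary* (FID) [14] represents $S$ and answers two queries for each $v\in\{0,1\}$:

- $\mathrm{rank}_v(q)$ is the number of occurrences of $v$ in $S[1..q]$;
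- $\mathrm{select}_v(q)$ is the position of the $q$-th occurrence of $v$.

Logarithms are binary, and $B(n,m)=\lceil\log\binom mn\rceil$. The space used beyond $B(n,m)$ bits is the *redundancy*. We assume $n\ge1$ and $m\ge2$, since otherwise $n$ and $m$ determine $S$.

The following is the main theorem of Grossi, Orlandi, Raman and Rao [7].

**Theorem 1.** *Fix an integer $s\ge1$ and reals $0<\delta,\varepsilon\le1$, and put*
$$T=\frac s\delta+\frac1\varepsilon,\qquad R=n^{1+\delta}+n\Big(\frac m{n^s}\Big)^{\varepsilon}.$$
*Every bit string of length $m$ with $n$ ones has an FID that uses $B(n,m)+O(R)$ bits and answers all queries in $O(T)$ worst-case time.*

The parameters are constants in [7]. We also prove the theorem in a form that lets them depend on $n$ and $m$.

**Theorem 2.** *Theorem 1 holds with absolute constants in both $O(\cdot)$ terms. Moreover, $\mathrm{select}_1$ takes $O(1)$ time, independently of the parameters.*

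**Model.** As in [7], we use a word RAM with $\Theta(\log m)$-bit words and the usual arithmetic, shift and Boolean instructions. Any field of $O(\log m)$ bits can thus be read in constant time. The query algorithm knows $n$, $m$ and $O(1)$ integers, such as field widths and array offsets, that depend only on $n,m,s,\delta,\varepsilon$. Storing these would add $O(\log m)$ bits, which is $O(R)$ for fixed parameters by (1) below. Every lookup table is counted in the space.

### Previous work

Raman, Raman and Rao [14] obtained constant query time with redundancy $O(m\log\log m/\log m)$. Pătraşcu [12] lowered this to $O(m/\log^c m)$ for every constant $c$. Theorem 1 is much stronger for sparse strings. Its proof in [7] combines:

1. the Elias–Fano encoding, with a splitting of the set into two parts to handle $\mathrm{select}_0$;
2. the modified van Emde Boas trees of Pătraşcu and Thorup [13];
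3. succinct string B-trees, searched with precomputed tables;
4. a "multiranking" structure;
5. an $s$-level recursion that shrinks both the set and the universe.

Related later results allow non-constant query time in exchange for less space.

- Belazzougui and Puglisi [1, Appendix C] describe an Elias–Fano dictionary with $O(\log\log m)$-time rank. It uses a predecessor structure on a sample, followed by binary search.
- For $m=n^{1+\Theta(1)}$ and $t\le\log n/\log\log n$, Liang and Zhou [10] support rank and $\mathrm{select}_1$ in time $O(t+\log\log n)$ with redundancy $n/(\log n/t)^{\Omega(t)}$.
- For word size $w$, Marques Domingues [11] gives a dynamic FID with redundancy $O(nw^\varepsilon/\varepsilon)$ and time $O(1/\varepsilon+\log_w n)$.

None of these bounds implies Theorem 1, and I know of no published proof of it that is simpler than the original.

### What is new

The contribution is the proof, together with the uniform constants of Theorem 2. The key observation is that the three parameters of Theorem 1 collapse into one. If $D$ is the permitted redundancy per element, then $m\le D^T$. A trie of degree about $\sqrt D$ therefore has depth $O(T)$, and we can afford a full table at each of its nodes. This makes all five components above unnecessary for Theorem 1.

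For fixed parameters, the same observation would also derive Theorem 1 from the van Emde Boas corollary in [7, Section 3]. That route still depends on components 1 and 2, and we do not use it.

The ingredients are classical. Tries are described by Fredkin [4], and the idea of ending a trie search at a small bucket goes back to Sussenguth [15]. It is folklore that a trie of large degree gives fast predecessor search. The formula for $\mathrm{select}_0$ in (3) is from [7, Section 2]. Lemma 4 is the Elias–Fano encoding [2, 3]. Its proof uses Jacobson's chunks and tables [8], and a reduction of select to rank in the style of Kim, Na, Kim and Park [9]. Everything needed for the two theorems is proved below.

## 2. Proof of Theorem 1

### Step 1: one parameter instead of three

Let $D=2R/n$. Then $2\le D\le4m$, and both $n^\delta$ and $(m/n^s)^\varepsilon$ are at most $D$. Hence
$$m=n^s\cdot\frac m{n^s}\le D^{s/\delta}\cdot D^{1/\varepsilon}=D^T.\tag{1}$$

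Let $r=\lceil\frac12\log D\rceil\ge1$ and $b=2^r$, so that $D\le b^2\le4D$. Let $h\ge1$ be the least integer with $b^h>m$. By (1), $b^{h-1}\le m\le b^{2T}$. Therefore
$$h\le2T+1\qquad\text{and}\qquad nbr\le nb^2\le4nD=8R.\tag{2}$$
Since $b^h\le bm\le4m^{3/2}$, integers below $b^h$ fit in $O(1)$ words.

### Step 2: counting with a pruned trie

**Lemma 3.** *Let $0\le a_1\le\dots\le a_n<b^h$ be integers, and suppose that $a_i$ can be obtained from $i$ in $O(1)$ time. With at most $2nbr$ additional bits, one can compute*
$$c(q)=\#\{i:a_i<q\}$$
*in $O(h)$ time for any integer $0\le q<b^h$.*

*Proof.* Build a tree of integer intervals with root $[0,b^h)$. Split an interval into $b$ equal children if it has length greater than $1$ and contains more than $h^2$ terms $a_i$, counted with multiplicity. Otherwise it is a leaf.

Number the split intervals, starting with the root. For each of them, store a table with one entry per child. The entry holds a flag saying whether the child is split. If it is, the entry also holds the child's number. If the child is a leaf $[\alpha,\beta)$, the entry holds $c(\alpha)$ instead. When $n\le h^2$, the root is a leaf with $c(0)=0$, and we store nothing.

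*Space.* Intervals of equal depth are disjoint, so at most $n/h^2$ of them are split. Splits occur only at depths $0,\dots,h-1$, so there are at most $n/h$ tables. An entry is a flag and an integer in $[0,n]$. As $n\le m<2^{hr}$, it fits in $1+hr\le2hr$ bits. The tables, stored consecutively, take at most
$$\frac nh\cdot b\cdot2hr=2nbr\ \text{ bits}.$$

*Query.* Write $q$ with $h$ digits in base $b$, and follow these digits from the root, most significant first. After at most $h$ lookups we reach the leaf $[\alpha,\beta)$ containing $q$, and we know $c(\alpha)$. If the leaf has length $1$, then $q=\alpha$. Otherwise the leaf contains at most $h^2$ terms. In both cases
$$c(\alpha)\le c(q)\le\min\{n,\;c(\alpha)+h^2\}.$$
For $1\le j\le n$, we have $j\le c(q)$ exactly when $a_j<q$. Binary search in the displayed range thus finds $c(q)$ in $O(\log(h+1))$ further time. ∎

### Step 3: the dictionary

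Store $x_1,\dots,x_n$ in an array with $hr$ bits per entry. Then
$$\begin{aligned}
\mathrm{select}_1(q)&=x_q,\\
\mathrm{rank}_1(q)&=\#\{i:x_i-1<q\},\\
\mathrm{rank}_0(q)&=q-\mathrm{rank}_1(q),\\
\mathrm{select}_0(q)&=q+\#\{i:x_i-i<q\}.
\end{aligned}\tag{3}$$

Only the last identity needs an argument. The position of the $q$-th zero is $q$ plus the number of ones before it. Exactly $x_i-i$ zeros precede the $i$-th one, so the $i$-th one comes before the $q$-th zero if and only if $x_i-i<q$.

The sequences $(x_i-1)$ and $(x_i-i)$ are nondecreasing and lie in $[0,m)$. Each of their terms is obtained with one array access. Apply Lemma 3 to both sequences. Every query argument satisfies $q\le m<b^h$, so by (2) and (3) every query takes $O(h)=O(T)$ time.

By (2), the two tries take at most $4nbr\le32R$ bits, and the array takes $nhr\le8(2T+1)R$ bits. For fixed $s,\delta,\varepsilon$, the total is $O(R)$. This proves Theorem 1. ∎

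In particular, for fixed parameters the term $B(n,m)$ can be dropped from the theorem.

## 3. Proof of Theorem 2

The only hidden constant in Section 2 that depends on the parameters is the one in the size of the array. We replace the array by the following classical representation.

**Lemma 4 (Elias–Fano).** *The sequence $x_1,\dots,x_n$ can be stored in $B(n,m)+O(n)$ bits so that $x_i$ can be obtained from $i$ in $O(1)$ time. Both constants are absolute.*

*Proof.* Let $\ell=\lfloor\log(m/n)\rfloor$, and store the residues $x_i\bmod2^\ell$ in an array. This takes $n\ell\le B(n,m)$ bits, because
$$\binom mn=\prod_{j=0}^{n-1}\frac{m-j}{n-j}\ge\Big(\frac mn\Big)^n.$$

It remains to recover $z_i=i+\lfloor x_i/2^\ell\rfloor$ from $i$. Since $2^\ell>m/(2n)$, we have $1\le z_1<\dots<z_n\le3n$. Let $H$ be the string of $3n$ bits with ones at the positions $z_i$. Cut $H$ into chunks of $\lambda=\lceil\frac12\log(3n)\rceil$ bits, padding the last with zeros. Store three things.

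1. For each chunk that contains a one, in order, store a record of its contents, its starting position and the number of ones before it. There are $O(n/\lambda)$ records of $O(\lambda)$ bits each.
2. Store the bit string $F[1..n]$ in which $F[i]=1$ exactly when the $i$-th one of $H$ is the first one in its chunk. Also store every $\lambda$-th prefix sum of $F$, in $O(\lambda)$ bits each.
3. Store a table of the answers to all $\mathrm{rank}_1$ and $\mathrm{select}_1$ queries on all $\lambda$-bit strings. It has $O(2^\lambda\lambda^2)=O(\sqrt n\log^2(3n))$ bits.

Each item takes $O(n)$ bits.

Given $i$, compute $j=F[1]+\dots+F[i]$ from one stored prefix sum and one table lookup. The $i$-th one of $H$ lies in the chunk described by record $j$. If $p$ ones precede that chunk, a second lookup locates its $(i-p)$-th one. This gives $z_i$, and hence $x_i=2^\ell(z_i-i)+(x_i\bmod2^\ell)$. ∎

Now use Lemma 4 in place of the array in Step 3. Since $n\le R$, the space is at most
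$$B(n,m)+O(n)+32R=B(n,m)+O(R).$$
A $\mathrm{select}_1$ query takes $O(1)$ time, and the other queries take $O(h)=O(T)$ time. All constants are absolute. This proves Theorem 2. ∎

**Endpoints.** The statement in [7] formally allows $\delta=0$ or $\varepsilon=0$. The time bound is then infinite, so only the space bound has content. It follows from Lemma 4, with the counts in (3) computed by binary search.
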